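\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[$q$-conformal blocks and a $q$-Selberg integral for $\gln$]
{Quantized conformal blocks at arbitrary level
and a $q$-Selberg type integral for $\gln$}
\author{Claude}
\date{Autonomous unpublished manuscript}

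\begin{document}

\begin{abstract}
Let $\la=(\la_1\ge\dots\ge\la_N)$ be a partition of $n$ and let
$\ell\ge\la_1-\la_N$ be a positive integer. We construct nested
Mellin--Barnes integrals $\Psi^\beta_\la(z_1,\dots,z_n)$ with values in the
weight $\la$ subspace of $(\C^N)^{\otimes n}$. We prove that they are flat
sections of the bundle of $q$-conformal blocks at level $\ell$ and span its
generic fiber. The dimension of the fiber equals the Verlinde number at every
point outside an explicit set of codimension $N+\ell-1$.

For $\ell=1$ and every $N$ we evaluate the integrals. Each equals an explicit
product of Gamma values times the generating function of the extended Joseph
polynomials. Rim\'anyi, Tarasov, Varchenko and Zinn-Justin found the rank for
$\ell=1$, and the evaluation for $\ell=1$, $N=2$.
\end{abstract}

\maketitle

\section{Introduction}

The $q$KZ equations \cite{FR} are a difference analog of the
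Knizhnik--Zamolodchikov (KZ) equations. At a positive integer level $\ell$, the
rational $\gln$ $q$KZ connection preserves the subbundle of $q$-conformal
blocks, which Mukhin and Varchenko \cite{MV1} defined by deforming the
algebraic equations of \cite{FSV} for ordinary conformal blocks. The solution
space of a linear system may shrink under deformation, so the definition gives
only an upper bound for the rank. For $N=2$, the $q$-hypergeometric solutions
of \cite{TV2} take values in the subbundle and span it under certain
conditions, see \cite{MV2}.

Rim\'anyi, Tarasov, Varchenko and Zinn-Justin \cite{RTVZ} studied
$q$-conformal blocks in the weight subspace $V[\la]$ of
$V=(\C^N)^{\otimes n}$. They proved that at level $1$ the subbundle has rank
$1$ and is generated by a flat polynomial section $I_\la$, the generating
function of the extended Joseph polynomials. For $N=2$ and $\ell=1$ they
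expressed $I_\la$ as a $q$-hypergeometric integral
\cite[Theorem 6.3]{RTVZ}.

We treat all $N$ and all $\ell$. To every labeling $\beta$ of
$z_1,\dots,z_n$ by the columns of $\la$ we assign an integral
$\Psi^\beta_\la(z)$ of dimension $\sum_a(a-1)\la_a$. These integrals are flat
sections of the bundle of $q$-conformal blocks (Theorem \ref{thm:flat}). They
span the generic fiber, and the fiber has the dimension given by the Verlinde
formula unless $N+\ell$ of the coordinates of $z$ form a certain arithmetic
progression (Theorem \ref{thm:rank}).

For $\ell=1$ we obtain a $q$-Selberg type identity for every $N$
(Theorem \ref{thm:selberg}). With the step of the equations scaled to $1$ and
$h=1/(N+1)$, it reads
\begin{equation}\label{eq:selberg}
\Psi^\beta_\la(z)\,=\,(-1)^{(N+1)k(\la)}\,
\prod_{a=2}^N\biggl(\frac{\Gamma(1-h)\,\Gamma(-h)^{a-1}}{\Gamma(1-ah)}
\biggr)^{\la_a}\, I_\la(z),
\qquad k(\la)=\sum_{a=1}^N\binom{\la_a}2 .
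\end{equation}

The proof for $N=2$ in \cite{RTVZ} relies on the theorem of \cite{MV2} that the
integral is a $q$-conformal block, which is obtained there by writing the
relevant integrand as a discrete differential. Our replacement for that theorem
is a uniqueness property of solutions having an asymptotic expansion as the
columns move apart (Proposition \ref{prop:lead}). It yields both the conformal
block equations and \eqref{eq:selberg}.

\medskip
Several ingredients come from earlier work. The nested weight functions are
those of \cite{TV1}. Integral solutions for $\gln$ were constructed in
\cite{MTT} for the trigonometric equations with $|q|=1$, in \cite{TV3} for the
rational equations with a twist, and in \cite{Ta} at level zero, where a
solution for $\mathfrak{sl}_{N-1}$ is used as part of the integrand. Our
equations have positive level and no twist. The non-quantum counterpart of
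\eqref{eq:selberg} is in \cite{RSV}. We follow that paper in integrating one
row of variables at a time, now by Gustafson's formula \cite{G}. Finding the
constant from an asymptotic zone is the method of \cite{TV2,RTVZ}, and proving
that a section vanishes because its weight is too high is an idea from
\cite[Theorem 5.1]{RTVZ}. The polynomial solutions at level $1$ were extended
in another direction, to other fundamental representations, in \cite{ZJ}.

\medskip
Section \ref{sec:qkz} fixes the notation and states what we use about ordinary
conformal blocks. The integrals are defined and estimated in
Section \ref{sec:int}. Section \ref{sec:flat} shows that they are flat
sections, Section \ref{sec:rank} computes the rank, and
Section \ref{sec:selberg} proves \eqref{eq:selberg}.

\section{The $q$KZ equations and $q$-conformal blocks at level $\ell$}
\label{sec:qkz}

\subsection{The $q$KZ equations}
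Fix $N\ge2$ and a real number $h$ with
\[
0<h<1/N .
\]
Let $v_1,\dots,v_N$ be the standard basis of $\C^N$ and $e_{a,a'}$ the matrix
units of $\gln$. On $V=(\C^N)^{\otimes n}$ we write $e^{(i)}_{a,a'}$ for the
action in the $i$-th factor, $e_{a,a'}$ for the diagonal action, and
$P^{(i,k)}$ for the transposition of two factors. For $L=(l_1,\dots,l_n)$, the
coefficient of $v_L=v_{l_1}\otimes\dots\otimes v_{l_n}$ in $F\in V$ is denoted
by $F_L$. A vector is \emph{singular} if it is killed by all $e_{a,a'}$ with
$a<a'$. The singular vectors of weight $\la$ form the space $\Sing V[\la]$.

On sequences of length $n$, let $s_i$ exchange the entries $i$ and $i+1$, and
let $\tau(x_1,\dots,x_n)=(x_2,\dots,x_n,x_1)$. The operator $T$ on $V$ moves
the last tensor factor to the front, so $(TF)_L=F_{\tau L}$. The unit vectors
of $\C^n$ are $\eps_1,\dots,\eps_n$.

Set
\begin{equation}\label{eq:R}
R^{(i,k)}(u)=\frac{u-hP^{(i,k)}}{u+h}=1-h\,\frac{1+P^{(i,k)}}{u+h}\,.
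\end{equation}
The $q$KZ equations are $F(z-\eps_i)=K_i(z)F(z)$, $i=1,\dots,n$, where
\begin{multline*}
K_i(z)=R^{(i,i-1)}(z_i-z_{i-1}-1)\cdots R^{(i,1)}(z_i-z_1-1)\\
\times R^{(i,n)}(z_i-z_n)\cdots R^{(i,i+1)}(z_i-z_{i+1}).
\end{multline*}
\emph{Level $\ell$} means $h=1/(N+\ell)$. The usual step $(N+\ell)h$ with
arbitrary $h\ne0$ reduces to this case by rescaling $z$ and $h$.

\subsection{Quantized conformal blocks}
Let $\la=(\la_1\ge\dots\ge\la_N\ge0)$ be a partition of $n$. Whenever a level
$\ell$ is mentioned, it is a positive integer with
$\ell\ge d(\la)=\la_1-\la_N$, and we put $p=\ell-d(\la)+1$. Define
\[
E(z)=\sum_{k=1}^n e_{1,N}^{(k)}\Bigl(z_k+h\sum_{i<k}P^{(i,k)}\Bigr),
\qquad
CB^\ell_\la(z)=\{v\in\Sing V[\la]\ |\ E(z)^pv=0\}.
\]
The operators $e^{(k)}_{1,N}$ and $E(z)$ commute with $e_{a,a'}$ for $a<a'$, so
they preserve singular vectors. The operator $e(z)$ of \cite{RTVZ} is
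$E(z)-he_{N,N}e_{1,N}$, which equals $E(z)$ on singular vectors. Thus
$CB^\ell_\la(z)$ is the space of $q$-conformal blocks of \cite{MV1,RTVZ}.

The next lemma is due to \cite{MV1}. We give the short proof in our
conventions.

\begin{lem}\label{lem:E}\strut
\begin{enumerate}
\item[(i)] With $\zeta=z_i-z_{i+1}$, we have
$(h-\zeta P^{(i,i+1)})E(z)=E(s_iz)(h-\zeta P^{(i,i+1)})$.
\item[(ii)] At level $\ell$, we have $TE(\tau z)^p=E(z-\eps_1)^p\,T$ on
$\Sing V[\la]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e^{(k)}=e^{(k)}_{1,N}$. Part (i) follows from
\[
E(z)-E(s_iz)=\zeta\,(e^{(i)}-e^{(i+1)}),\qquad
P^{(i,i+1)}E(z)-E(s_iz)P^{(i,i+1)}=h\,(e^{(i)}-e^{(i+1)}).
\]
For (ii), put $E=E(z-\eps_1)$. Then
\[
TE(\tau z)T^{-1}=E+e^{(1)}+h\sum_{k>1}(e^{(1)}-e^{(k)})P^{(1,k)},
\]
\[
\sum_{k>1}e^{(1)}P^{(1,k)}=\sum_a e^{(1)}_{1,a}\,e_{a,N}-Ne^{(1)},\qquad
\sum_{k>1}e^{(k)}P^{(1,k)}=\sum_a e^{(1)}_{a,N}\,e_{1,a}.
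\]
Hence $TE(\tau z)T^{-1}=E+h(\ell-\mu_1+\mu_N)e^{(1)}$ on $\Sing V[\mu]$. This
operator raises $\mu_1-\mu_N$ by $2$. Also $(e^{(1)})^2=0$, and
$[E,e^{(1)}]=-he^{(1)}e_{1,N}$ vanishes on singular vectors. Therefore, on
$\Sing V[\la]$,
\[
TE(\tau z)^pT^{-1}=E^p+h\sum_{s=0}^{p-1}(p-1-2s)\,E^{p-1}e^{(1)}=E^p .
\qedhere
\]
\end{proof}

\subsection{Ordinary conformal blocks}
For $y\in\C^n$ with distinct coordinates, let $CB^0(y)$ be the kernel of
$\bigl(\sum_i y_ie^{(i)}_{1,N}\bigr)^p$ in $\Sing V[\la]$. The
\emph{Verlinde number} $r_{\la,\ell}$ is the number of standard Young tableaux
of shape $\la$ such that, for every $i$, the boxes containing $1,\dots,i$ form
a diagram $\mu$ with $\mu_1-\mu_N\le\ell$.

\begin{thm}[\cite{TUY,FSV,TK,Ka,We}]\label{thm:classical}
Let $h=1/(N+\ell)$. The spaces $CB^0(y)$ form an $S_n$-equivariant bundle of
rank $r_{\la,\ell}$, which is preserved by the KZ connection
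\begin{equation}\label{eq:KZ}
\partial_i\psi=h\sum_{k\ne i}\frac{1+P^{(i,k)}}{y_i-y_k}\,\psi,
\qquad i=1,\dots,n.
\end{equation}
The monodromy representation of the braid group on a fiber is irreducible, and
in it the standard generators satisfy a quadratic equation.
\end{thm}

This description of conformal blocks is from \cite{FSV}, and the rank is given
by the factorization rules of \cite{TUY}. Up to a character, the monodromy is
the irreducible Hecke algebra representation of \cite{We}. This is proved in
\cite{TK} for $N=2$ and in \cite{Ka} in general, see also \cite{AU}. We use
Theorem \ref{thm:classical} only in Section \ref{sec:rank}.

\section{The $q$-hypergeometric integrals $\Psi_\la^\beta$}\label{sec:int}

\subsection{Labelings and admissible functions}
Let $n_1\ge n_2\ge\dots\ge n_{\la_1}$ be the lengths of the columns of $\la$.
Let $\B_\la$ be the set of sequences $\beta=(\beta_1,\dots,\beta_n)$ in which
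each $b$ occurs $n_b$ times. We call $\beta_i$ the \emph{label} of $z_i$. Let
$\beta^*\in\B_\la$ be the weakly increasing sequence, and set
\[
L^*=(1,2,\dots,n_1,\ 1,2,\dots,n_2,\ \dots),
\]
\[
\Omega_\beta(M)=\{z\in\C^n\ |\ \re(z_i-z_k)>M\ \text{ if }\ \beta_i>\beta_k\}.
\]

\begin{defn}
A function $F$ is $\beta$-admissible of order $\delta\in\R$ if it has the
following properties.
\begin{enumerate}
\item[(A1)] For some $M\ge1$, it is holomorphic in $\Omega_\beta(M)$, and it is
bounded by a polynomial in $|z|$ whenever $\re z$ ranges over a compact subset
of $\Omega_\beta(M)$.
\item[(A2)] There are polynomials $f_0,f_1,\dots$ such that for all $A$ and $K$
there is $C$ with
\[
\Bigl|F(\rho\beta+u)-\sum_{s<K}\rho^{\delta-s}f_s(u)\Bigr|
\le C\rho^{\delta-K}(1+|u|)^C\qquad\text{for}\quad|\re u|\le A,\ \ \rho\ge C .
\]
\end{enumerate}
\end{defn}

Polynomials are admissible, and so are products of admissible functions.

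\subsection{Definition of the integrals}
The definition is recursive. Let $\bar\la=(\la_2,\dots,\la_N,0)$. This is a
partition of $m=n-\la_1$ with columns of lengths $n_b-1$. The integration
variables $t_1,\dots,t_m$ carry labels $\gamma\in\B_{\bar\la}$. For an integer
$a$ put
\[
\Gamma_a(u)=\Gamma(u)\quad\text{if }a\ge0,\qquad\qquad
\Gamma_a(u)=1/\Gamma(1-u)\quad\text{if }a<0 .
\]
Define the prefactor, the master function and the trigonometric weight function
by
\begin{align*}
D^\beta(z)&=\prod_{i<k}(z_i-z_k+h)\
\prod_{i\ne k}\Gamma_{\beta_i-\beta_k-1}(z_i-z_k+h),\\
\Phi^{\beta,\gamma}(t,z)&=\prod_{i=1}^n\prod_{j=1}^m
\Gamma_{\gamma_j-\beta_i}(t_j-z_i)\,\Gamma_{\beta_i-\gamma_j}(z_i-t_j-h),\\
W^\gamma(t)&=\prod_{j<j',\ \gamma_j=\gamma_{j'}}
\frac{\sin\pi(t_{j'}-t_j)}{\pi}
\prod_{j<j',\ \gamma_j\ne\gamma_{j'}}\sgn(\gamma_{j'}-\gamma_j).
\end{align*}
For a multi-index $L$ of weight $\la$, let $i_1<\dots<i_m$ be the positions of
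the entries greater than $1$. Put $\bar L=(l_{i_1}-1,\dots,l_{i_m}-1)$ and
\[
w_L(t,z)=\prod_{j=1}^m\Bigl(\,\prod_{i<i_j}(t_j-z_i+h)
\prod_{i>i_j}(t_j-z_i)\Bigr).
\]

For a label $b$, let $\mathcal C_b$ be an upward contour, vertical outside a
compact set, which has the points $z_i-s$ on its left and the points $z_i-h+s$
on its right, for $\beta_i=b$ and $s\in\Z_{\ge0}$. We take it inside the strip
\[
\min_{\beta_i=b}\re z_i-1<\re t<\max_{\beta_i=b}\re z_i+1 .
\]
Such contours exist when $z$ is off the hyperplanes
\begin{equation}\label{eq:pinch}
z_i-z_k=h-s,\qquad i\ne k,\quad\beta_i=\beta_k,\quad s\in\Z_{\ge0}.
\end{equation}
We write $\int\dots\,d\mathbf t$ for the integral over
$t_j\in\mathcal C_{\gamma_j}$ with respect to
$\prod_j dt_j/(2\pi\sqrt{-1})$.

\begin{defn}
Set $\Psi_\varnothing=1$. For $\beta\in\B_\la$ and $z\in\Omega_\beta(M)$ with
$M$ large, define the $V[\la]$-valued function $\Psi^\beta_\la$ by its
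coefficients
\begin{equation}\label{eq:Psi}
\Psi^\beta_{\la,L}(z)=D^\beta(z)\sum_{\gamma\in\B_{\bar\la}}
\int\Phi^{\beta,\gamma}(t,z)\,W^\gamma(t)\,w_L(t,z)\,
\Psi^\gamma_{\bar\la,\bar L}(t)\,d\mathbf t .
\end{equation}
\end{defn}

Proposition \ref{prop:adm} below shows that the integral converges and extends
holomorphically across the hyperplanes \eqref{eq:pinch}.

\subsection{Integration inside the columns}
Gustafson's formula \cite{G}, see also \cite[Eq.~(1)]{DM}, says that
\begin{equation}\label{eq:G}
\frac1{m!}\int
\frac{\prod_{i=1}^{m+1}\prod_{j=1}^m\Gamma(a_i-t_j)\Gamma(b_i+t_j)}
{\prod_{j\ne j'}\Gamma(t_j-t_{j'})}\,d\mathbf t
=\frac{\prod_{i,k=1}^{m+1}\Gamma(a_i+b_k)}
{\Gamma\bigl(\sum_i(a_i+b_i)\bigr)}\,,
\end{equation}
where the contours separate the poles of the $\Gamma(b_i+t_j)$ from those of
the $\Gamma(a_i-t_j)$. Put
\[
\omega_a=\frac{\Gamma(1-h)\,\Gamma(-h)^{a-1}}{\Gamma(1-ah)}\,,
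\qquad a=1,\dots,N .
\]
These numbers are nonzero, and $\omega_1=1$.

Fix $\beta,\gamma,L$. Each factor of $D^\beta$, $\Phi^{\beta,\gamma}$,
$W^\gamma$ and $w_L$ is attached to a pair of variables. Call it \emph{inner}
if their labels are equal, and \emph{outer} otherwise. Let $\mathcal K(t,z)$ be
the product of all inner factors, and set
\[
Gf(z)=\int\mathcal K(t,z)f(t,z)\,d\mathbf t .
\]

\begin{lem}\label{lem:G}
Choose a bounded open interval $J_b\subset\R$ for each label $b$. Let $f$ be
holomorphic and bounded by $(1+|t|+|z|)^C$ in the tube
$\re z_i\in J_{\beta_i}$, $\re t_j\in J_{\gamma_j}$.
\begin{enumerate}
\item[(i)] The function $Gf$ extends holomorphically to the tube given by
$\re z_i+[-2,2]\subset J_{\beta_i}$ for all $i$. There it is bounded by
$C'(1+|z|)^{C'}$, where $C'$ does not depend on $f$.
\item[(ii)] If $f$ is a polynomial, so is $Gf$.
\item[(iii)] If $\beta=\beta^*$, $L=L^*$ and $\gamma$ is weakly increasing,
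then $G1=\prod_b\omega_{n_b}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) \emph{Convergence.} For a given label $b$, let $y_i$ and $\eta_j$ be the
imaginary parts of the $n_b$ variables $z_i$ and the $n_b-1$ variables $t_j$
with this label. With $g(x)=\#\{i:y_i<x\}-\#\{j:\eta_j<x\}$, we have
\[
S_b:=\sum_{i,j}|y_i-\eta_j|-\sum_{i<k}|y_i-y_k|-\sum_{j<j'}|\eta_j-\eta_{j'}|
=\int_\R g(x)(g(x)-1)\,dx .
\]
The integrand is nonnegative. Integrating only over $x<\min y_i$ and
$x>\max y_i$ gives
\[
S_b\ge2\sum_j\operatorname{dist}\bigl(\eta_j,[\min y_i,\max y_i]\bigr).
\]
If the real parts are bounded and the $t_j$ stay at a fixed distance from the
poles, Stirling's formula bounds $|\mathcal K|$ by a polynomial in $|t|+|z|$
times $\exp(-\pi\sum_bS_b)$. So the integral converges locally uniformly, and
is holomorphic off the hyperplanes \eqref{eq:pinch}, in the tube
$\re z_i+[-1,1]\subset J_{\beta_i}$.

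\emph{Extension.} Near a generic point of the hyperplane $z_i-z_k=h-s$, the
contour is pinched at $z_k,z_k-1,\dots,z_k-s$. Move it across these points,
picking up residues. A term in which two variables are at residues vanishes,
because of the factor $\sin\pi(t_{j'}-t_j)$. So the integral without the
factors of $D^\beta$ has at most a simple pole on the hyperplane, coming from
$\Gamma(z_i-t_j-h)$. This pole cancels in every case.
\begin{itemize}
\item If $s\ge1$, then $D^\beta$ contains the vanishing factor
$1/\Gamma(1+z_i-z_k-h)$.
\item If $s=0$ and $k<i$, then $D^\beta$ contains the vanishing factor
$z_k-z_i+h$.
\item If $s=0$ and $i<k$, then for every $j$ the function $w_L$ contains
$t_j-z_k$ or $t_j-z_i+h$, so the residue at $t_j=z_k$ has no pole.
\end{itemize}
The remaining points form an analytic set of codimension $2$, which is
removable.

\emph{The bound.} Call $z$ $\eps$-regular if all numbers $z_i-z_k-h$ are at
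distance at least $\eps$ from $\Z$. For such $z$, replace $\mathcal C_b$ by a
vertical line away from the poles, together with the boundary of the union of
small discs around the poles lying on the wrong side of the line. The number of
poles in the strip is bounded. Hence this cycle can be kept at a distance from
the poles that is bounded below independently of $z$, and its length in every
horizontal strip of height $1$ is bounded. The estimate for $\mathcal K$ now
gives the required bound at $\eps$-regular points.

For arbitrary $z$, consider the points $z+\theta\,(1,2,\dots,n)$. Only a
bounded number of values $\theta$ with $|\theta|\le2/n$ make some $z_i-z_k-h$
an integer. So some circle $|\theta|=\mathrm{const}\le1/n$ consists of
$\eps$-regular points, with $\eps$ depending only on $n$ and $h$. The maximum
principle gives the bound at $z$.

\smallskip
(ii) The kernel is a product over labels, so we may assume that there is one
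label and $n=m+1$. Since $W^\gamma$ is antisymmetric, we may antisymmetrize
$w_Lf$ in $t$. Moreover,
\[
W^\gamma(t)\prod_{j<j'}(t_j-t_{j'})=\prod_{j\ne j'}\Gamma(t_j-t_{j'})^{-1}.
\]
Thus $Gf=D^\beta\langle Q\rangle$ for a polynomial $Q$ symmetric in $t$, where
$\langle Q\rangle$ is the left side of \eqref{eq:G} for $a_i=z_i-h$,
$b_i=-z_i$, with $Q$ inserted in the integrand. For $\alpha\in\Z_{\ge0}^n$ let
$Q_\alpha=\prod_{i,j}(z_i-h-t_j)_{\alpha_i}$, where $(x)_s$ is the rising
factorial. By \eqref{eq:G},
\begin{equation}\label{eq:Q}
D^\beta\langle Q_\alpha\rangle=
\frac{\prod_{i<k}(z_i-z_k+h)}{\prod_{i\ne k}\Gamma(1+z_i-z_k-h)}\cdot
\frac{\prod_{i,k}\Gamma(z_i-z_k-h+\alpha_i)}{\Gamma(|\alpha|-nh)}\,,
\end{equation}
which is a rational function of $z$.

The $n$ polynomials $\prod_j(z_i-t_j)$ form a basis over $\C(z)$ of the span of
$1$ and the elementary symmetric polynomials in $t$. So their monomials of
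degree $d$ are linearly independent. These monomials are the top homogeneous
parts of the $Q_\alpha$ with $|\alpha|=d$. Counting dimensions, we see that
these $Q_\alpha$ form a basis over $\C(z)$ of the symmetric polynomials of
degree at most $d$ in each $t_j$. Hence $Gf$ is rational. It is entire by (i),
and therefore a polynomial.

\smallskip
(iii) Again assume that there is one label. Then $i_j=j+1$ and
\[
w_L=\prod_{j=1}^m(t_j-z_1+h)\,p_j(t_j),\qquad
p_j(t)=\prod_{i=2}^{j}(t-z_i+h)\prod_{i=j+2}^n(t-z_i).
\]
The $p_j$ have degree $m-1$, and the matrix $p_j(z_{j'+1})$ is triangular. This
gives
\[
\det\bigl(p_j(t_{j'})\bigr)=
\prod_{2\le i<k\le n}(z_k-z_i+h)\ \prod_{j<j'}(t_j-t_{j'}).
\]
So $Q=(-1)^m\prod_{2\le i<k}(z_k-z_i+h)\,Q_{(1,0,\dots,0)}$, and \eqref{eq:Q}
yields
\[
G1=\omega_n\prod_{i\ne k}\frac{z_i-z_k+h}{z_i-z_k-h}=\omega_n .\qedhere
\]
\end{proof}

\subsection{Asymptotics}

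\begin{prop}\label{prop:adm}
The function $\Psi^\beta_\la$ is well defined and $\beta$-admissible of order
$\delta_\la=h\sum_{b<c}n_c(n_b+1)$. For fixed $u$ and $\rho\to+\infty$,
\begin{equation}\label{eq:asym}
\Psi^{\beta^*}_{\la,L^*}(\rho\beta^*+u)\ \sim\
\prod_{a=1}^N\omega_a^{\la_a}\
\prod_{b<c}(-1)^{n_c(n_c+1)/2}\bigl((c-b)\rho\bigr)^{hn_c(n_b+1)} .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. The term of \eqref{eq:Psi} indexed by $\gamma$ is
$Gf$, where $f$ is the product of $\Psi^\gamma_{\bar\la,\bar L}$ and the outer
factors. For two variables with different labels, let $y$ be the variable with
the larger label minus the other one. The outer Gamma factors of this pair form
one of the ratios
\begin{equation}\label{eq:ratios}
\frac{\Gamma(y+h)}{\Gamma(y+1-h)}\,,\qquad
\frac{\Gamma(y-h)}{\Gamma(y+1)}\,,\qquad
\frac{\Gamma(y)}{\Gamma(y+1+h)}\,,
\end{equation}
according as $y$ is $z_k-z_i$, $z_i-t_j$ or $t_j-z_i$. In the half-plane
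$\re y\ge1$ these ratios are holomorphic. There they have uniform asymptotic
expansions in descending powers of $y$, beginning with $y^{2h-1}$, $y^{-h-1}$
and $y^{-h-1}$.

Suppose the $\Psi^\gamma_{\bar\la}$ satisfy (A1) with a constant $M$. Near a
point of $\Omega_\beta(M+4)$ we can apply Lemma \ref{lem:G}(i) with intervals
separated by gaps longer than $M$. This proves (A1).

Now put $f_\rho(t,u)=f(\rho\gamma+t,\rho\beta+u)$. The inner factors are not
changed by this translation, so $Gf(\rho\beta+u)=Gf_\rho(u)$. For labels $b<c$
we have $y=X+y'$, where $X=(c-b)\rho$ and $\re y'$ is bounded. For large $\rho$
the segment from $X$ to $y$ lies in the half-plane $\re y\ge\rho/2$. Hence
Taylor's formula for the powers of $y$, together with the induction hypothesis,
gives an expansion of $f_\rho$ as in (A2) in the variables $(t,u)$.
Lemma \ref{lem:G}(ii) applies to its coefficients and Lemma \ref{lem:G}(i) to
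its remainders. So $Gf$ satisfies (A2).

The function $w_L$ has one linear factor for each pair $(t_j,z_i)$ with
$i\ne i_j$. Therefore the order of the expansion is
\[
\delta_{\bar\la}+h\sum_{b<c}(n_b+n_c)-\#\{j:\gamma_j\ne\beta_{i_j}\}
=\delta_\la-\#\{j:\gamma_j\ne\beta_{i_j}\}.
\]
This proves admissibility.

For $\beta^*$ and $L^*$, only the weakly increasing $\gamma$ contributes in
order $\delta_\la$. For $b<c$, the three kinds of pairs in \eqref{eq:ratios}
occur $n_bn_c$, $(n_b-1)n_c$ and $n_b(n_c-1)$ times. With their linear factors
they contribute $-X^{2h}$, $-X^{-h}$ and $X^{-h}$ each, for a total of
$(-1)^{n_c}X^{h(n_b+n_c)}$. The signs in $W^\gamma$ equal $1$. Formula
\eqref{eq:asym} now follows from the same formula for $\bar\la$ and
Lemma \ref{lem:G}(iii), since
$\prod_b(\omega_1\cdots\omega_{n_b})=\prod_a\omega_a^{\la_a}$.
\end{proof}

\section{$\Psi^\beta_\la$ satisfies the $q$KZ equations and is a $q$-conformal
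block}\label{sec:flat}

\begin{thm}\label{thm:flat}
For $0<h<1/N$, every $\Psi^\beta_\la$ extends to a nonzero meromorphic solution
of the $q$KZ equations on $\C^n$ with values in $\Sing V[\la]$. If
$h=1/(N+\ell)$, then $\Psi^\beta_\la(z)\in CB^\ell_\la(z)$.
\end{thm}

The proof is completed at the end of this section.

\subsection{Exchange and cyclicity relations}
A \emph{flat family} is a collection $(F^\beta)_{\beta\in\B_\la}$ of $V$-valued
functions, holomorphic in $\Omega_\beta(M)$ for large $M$, such that
$F^{\beta^*}$ is admissible and
\begin{align}
(h+z_i-z_{i+1})\,F^{s_i\beta}(s_iz)
&=\bigl(h-(z_i-z_{i+1})P^{(i,i+1)}\bigr)F^\beta(z),\label{eq:X}\\
F^\beta(z-\eps_1)&=(-1)^{n-1}\,TF^{\tau\beta}(\tau z).\label{eq:C}
\end{align}

\begin{prop}\label{prop:family}
The functions $\Psi^\beta_\la$ form a flat family.
\end{prop}

\begin{proof}
We use induction on $n$ and take $z$ generic.

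\emph{Relation \eqref{eq:X}.} Let $\zeta=z_i-z_{i+1}$. Permuting the variables
$z$ together with their labels changes neither $\Phi$ nor the contours, and
$(h+\zeta)D^{s_i\beta}(s_iz)=(h-\zeta)D^\beta(z)$. So we must show that
\begin{equation}\label{eq:defect}
\bigl((h-\zeta)w_L(t,s_iz)-hw_L(t,z)\bigr)\Psi^\gamma_{\bar\la,\bar L}(t)
+\zeta\,w_{s_iL}(t,z)\,\Psi^\gamma_{\bar\la,\overline{s_iL}}(t)
\end{equation}
gives zero after integration against $\Phi W$ and summation over $\gamma$.
There are three cases.

If $l_i=l_{i+1}=1$, then $w_L$ is symmetric in $z_i,z_{i+1}$ and
\eqref{eq:defect} is zero.

If exactly one of $l_i,l_{i+1}$ is $1$, then $\overline{s_iL}=\bar L$, and
\eqref{eq:defect} is zero by one of the identities
\begin{align*}
(h-\zeta)(t-z_i)&=h(t-z_{i+1})-\zeta(t-z_i+h),\\
(h-\zeta)(t-z_{i+1}+h)&=h(t-z_i+h)-\zeta(t-z_{i+1}).
\end{align*}

Finally, let $i=i_j$ and $i+1=i_{j+1}$. Then $\overline{s_iL}=s_j\bar L$, and
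$w_L=w_{s_iL}$ equals
\[
g=(t_j-z_{i+1})(t_{j+1}-z_i+h)
\]
times a polynomial symmetric in $z_i,z_{i+1}$ and in $t_j,t_{j+1}$. Let $g'$ be
$g$ with $z_i$ and $z_{i+1}$ exchanged. Split
$\Psi^\gamma_{\bar\la}=\Psi_++\Psi_-$ according to the eigenvalues $\pm1$ of
$P^{(j,j+1)}$. Up to the symmetric polynomial, \eqref{eq:defect} is the
$\bar L$-th coefficient of
\[
(h-\zeta)(g'-g)\,\Psi_++\bigl((h-\zeta)g'-(h+\zeta)g\bigr)\Psi_- .
\]
Here $g'-g=\zeta(t_j-t_{j+1}-h)$, and the coefficient of $\Psi_-$ is
\[
-\zeta\bigl((t_j-z_i)(t_{j+1}-z_{i+1})+(t_j-z_{i+1})(t_{j+1}-z_i)
+h(t_j+t_{j+1}-z_i-z_{i+1}+h)\bigr).
\]
By \eqref{eq:X} for $\bar\la$, both $(t_j-t_{j+1}-h)\Psi_+$ and $\Psi_-$ are
invariant under $(t,\gamma)\mapsto(s_jt,s_j\gamma)$. Hence so is
\eqref{eq:defect}. Under this map $\Phi$ is invariant and $W$ changes sign, so
the sum of the integrals vanishes.

\smallskip
\emph{Relation \eqref{eq:C}.} Let $b=\beta_1$. We have
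$\Gamma_a(u+1)=\pm u\Gamma_a(u)$, with the minus sign exactly when $a<0$. This
gives
\[
D^\beta(z-\eps_1)=(-1)^{n-n_b}D^{\tau\beta}(\tau z).
\]
It also shows that the factor $\varphi(t_j-z_i)$ of $\Phi$ attached to a pair
$(t_j,z_i)$ satisfies
\begin{equation}\label{eq:phi}
(u+1+h)\,\varphi(u+1)=\pm\,u\,\varphi(u),
\end{equation}
with the minus sign exactly when $\gamma_j=\beta_i$. We compare the integrands
of $\Psi^\beta_{\la,L}(z-\eps_1)$ and $\Psi^{\tau\beta}_{\la,\tau L}(\tau z)$.

If $l_1=1$, apply \eqref{eq:phi} to all pairs $(t_j,z_1)$. The two integrands
differ by the sign $(-1)^{n_b-1}$.

If $l_1>1$, then $i_1=1$ and $\overline{\tau L}=\tau\bar L$. Substitute
$t-\eps_1$ for $t$ in the first integral, and $(\tau t,\tau\gamma)$ for
$(t,\gamma)$ in the second. Put $c=\gamma_1$. The factors attached to
$(t_1,z_1)$ agree. By \eqref{eq:phi}, the pairs $(t_j,z_1)$ with $j>1$ and
$(t_1,z_i)$ with $i>1$ give the sign $(-1)^{n_b-1+n_c}$. Further,
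\[
W^\gamma(t-\eps_1)=(-1)^{n_c+m-1}W^{\tau\gamma}(\tau t),\qquad
\Psi^\gamma_{\bar\la,\bar L}(t-\eps_1)
=(-1)^{m-1}\Psi^{\tau\gamma}_{\bar\la,\tau\bar L}(\tau t).
\]
Again the integrands differ by $(-1)^{n_b-1}$.

In both cases, for large $M$, the poles in $t_j$ of the common integrand in a
strip containing the two contours lie in the sets $z_i+\Z$ and $z_i-h+\Z$ with
$\beta_i=\gamma_j$. Each contour has the poles of the first kind on its left
and those of the second kind on its right. So the contours give the same
integral, and the total sign is $(-1)^{n-n_b}(-1)^{n_b-1}=(-1)^{n-1}$.
\end{proof}

\begin{lem}\label{lem:shift}
Let $(F^\beta)$ be a flat family and $B\subset\{1,\dots,n\}$ an interval. Then
\[
F^\beta\Bigl(z-\sum_{i\in B}\eps_i\Bigr)=K_B(z)F^\beta(z),
\]
where $K_B$ is the product, in some order, of the operators
$R^{(i,k)}(z_i-z_k)$ for $i\in B$, $k>\max B$, and $R^{(i,k)}(z_i-z_k-1)$ for
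$i\in B$, $k<\min B$. For $B=\{i\}$ it is $K_i$.
\end{lem}

\begin{proof}
Relation \eqref{eq:X} reads
$F^{s_i\beta}(s_iz)=-P^{(i,i+1)}R^{(i,i+1)}(z_i-z_{i+1})F^\beta(z)$. Use it to
move the variables of $B$ to the right end without changing their order. Bring
them to the front by \eqref{eq:C}, which lowers each of them by $1$. Then move
them to their original places. The permutation operators multiply to the
identity, and the sign is $(-1)^{|B|(n-|B|)+|B|(n-1)}=1$.
\end{proof}

\subsection{Uniqueness}
Consider the subspace
$\Lambda=\bigwedge^{n_1}\C^N\otimes\dots\otimes\bigwedge^{n_{\la_1}}\C^N$
of $V$ and the operator
\[
H=h\sum_{\beta^*_i<\beta^*_k}(1+P^{(i,k)}).
\]

\begin{prop}\label{prop:lead}
If $(F^\beta)$ is a nonzero flat family, then the expansion {\rm(A2)} of
$F^{\beta^*}$ is nonzero. Its first nonzero term is $\rho^\nu v$, where
$v\in\Lambda$ does not depend on $u$ and $Hv=\nu v$.
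\end{prop}

\begin{proof}
Write $F=F^{\beta^*}$. The indices with label $b$ form an interval. Apply
Lemma \ref{lem:shift} to this interval $b$ times, for every $b$. Only
$R$-matrices between different labels occur, so \eqref{eq:R} gives, for fixed
$u$,
\begin{equation}\label{eq:ray}
F\bigl((\rho-1)\beta^*+u\bigr)
=\bigl(1-H/\rho+O(\rho^{-2})\bigr)F(\rho\beta^*+u).
\end{equation}
Iterating, we get
$|F(\rho\beta^*+u)|\le(\rho+s)^C|F((\rho+s)\beta^*+u)|$ for bounded $u$, large
$\rho$ and all $s\in\Z_{\ge0}$. If the expansion were zero, the right side
would tend to $0$ as $s\to\infty$. Then $F=0$, and the whole family would
vanish by \eqref{eq:X}.

So let $\rho^\nu f(u)$ be the first nonzero term. Letting $\rho\to\infty$ in
the $q$KZ equations, we find that $f$ satisfies them with all $R$-matrices
between different labels replaced by $1$. It also satisfies \eqref{eq:X}
whenever $\beta^*_i=\beta^*_{i+1}$. Let $g$ be the top homogeneous part of the
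polynomial $f$, and let $B$ be the interval of indices with label $b$. The
leading terms of these equations give, for distinct $i,k\in B$,
\begin{equation}\label{eq:top}
P^{(i,k)}g=-g(u_i\leftrightarrow u_k),\qquad
\partial_ig=h\sum_{k'\in B,\ k'\ne i}\frac{1+P^{(i,k')}}{u_i-u_{k'}}\,g .
\end{equation}

We claim that $g$ does not depend on the variables $u_i$, $i\in B$. (This is an
instance of the absence of singular polynomials for Dunkl operators
\cite{DJO}. We give a direct argument.) Otherwise, replace $g$ by a nonzero
component that is homogeneous of degree $d\ge1$ in these variables. It still
satisfies \eqref{eq:top}. If $g_su_i^s$ is its leading term in $u_i$, then
$sg_s=h\sum_{k}(1+P^{(i,k)})g_s$, the sum being over $k\in B\setminus\{i\}$.
Hence $s\le2h(n_b-1)<2$, so $g$ has degree at most $1$ in each of these
variables. For such a polynomial,
\[
\frac{g-g(u_i\leftrightarrow u_k)}{u_i-u_k}
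=(\partial_i-\partial_k)g+(u_i-u_k)\,\partial_i\partial_kg .
\]
Summing \eqref{eq:top} over $i$ gives $\sum_{k\in B}\partial_kg=0$. With this
and Euler's formula, \eqref{eq:top} becomes
\[
\partial_ig=h(n_b-d+1)\,\partial_ig .
\]
Since $h(n_b-d+1)\le hN<1$, we get $\partial_ig=0$ for all $i\in B$, a
contradiction.

Thus $f$ is a constant vector $v$, and $v\in\Lambda$ by the first equation in
\eqref{eq:top}. The coefficients of $\rho^{\nu-1}$ in \eqref{eq:ray} give
$Hv=\nu v$.
\end{proof}

\begin{cor}\label{cor:unique}\strut
\begin{enumerate}
\item[(i)] A flat family with values in $V[\mu]$ is zero if
$\mu_1+\dots+\mu_a>\la_1+\dots+\la_a$ for some $a$.
\item[(ii)] A flat family with values in $V[\la]$ is a constant multiple of
$(\Psi^\beta_\la)$.
\end{enumerate}
\end{cor}

\begin{proof}
Every weight $\mu$ of $\Lambda$ satisfies
$\mu_1+\dots+\mu_a\le\sum_b\min(a,n_b)=\la_1+\dots+\la_a$. This gives (i). The
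space $\Lambda\cap V[\la]$ is a line. Hence all nonzero $V[\la]$-valued flat
families have the same $\nu$ and proportional $v$. The family
$(\Psi^\beta_\la)$ is nonzero by \eqref{eq:asym}. After subtracting a suitable
multiple of it, a given family has no term of order $\nu$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By Proposition \ref{prop:family} and Lemma \ref{lem:shift}, $\Psi^\beta_\la$
satisfies the $q$KZ equations. They continue it meromorphically to the union of
the sets $\Omega_\beta(M)-s\beta$, $s\in\Z_{\ge0}$, which is $\C^n$. It is
nonzero by \eqref{eq:asym} and \eqref{eq:X}.

For $a<a'$, the functions $e_{a,a'}\Psi^\beta_\la$ form a flat family, which
vanishes by Corollary \ref{cor:unique}(i). So the values of $\Psi^\beta_\la$
are singular. At level $\ell$, Lemma \ref{lem:E} then shows that the functions
$E(z)^p\Psi^\beta_\la(z)$ form a flat family. Its weight $\mu$ has
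$\mu_1=\la_1+p$, so this family vanishes as well.
\end{proof}

\section{The rank of the bundle of $q$-conformal blocks}\label{sec:rank}

Let $h=1/(N+\ell)$. Say that $z\in\C^n$ \emph{contains a wheel} if there are
indices $i_1<i_2<\dots<i_{N+\ell}$ with
\[
z_{i_{s+1}}=z_{i_s}+h,\qquad s=1,\dots,N+\ell-1 .
\]
The term is borrowed from \cite{FJMM}. Such points form a finite union of
affine subspaces of codimension $N+\ell-1$.

\begin{thm}\label{thm:rank}
Let $\ell\ge d(\la)$ be a positive integer and $h=1/(N+\ell)$.
\begin{enumerate}
\item[(i)] For every $z\in\C^n$ we have $\dim CB^\ell_\la(z)\ge r_{\la,\ell}$,
with equality if $z$ contains no wheel.
\item[(ii)] For $z$ outside a proper analytic subset of $\C^n$, the vectors
$\Psi^\beta_\la(z)$, $\beta\in\B_\la$, span $CB^\ell_\la(z)$.
\end{enumerate}
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:lower}
Some $r_{\la,\ell}$ of the vectors $\Psi^\beta_\la(z)$ are linearly independent
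for generic $z$.
\end{lem}

\begin{proof}
We first take a quasiclassical limit of $F=\Psi^{\beta^*}_\la$. By
\eqref{eq:R}, if all $|z_i-z_k|$ with $i\ne k$ are at least $g\ge3$, then the
operators $K_i^{\pm1}$ are holomorphic at $z$ and
\begin{equation}\label{eq:norm}
\|K_i(z)^{\pm1}\|\le1+C/g .
\end{equation}
Let $x=(1,2,\dots,n)$. For integers $\rho\ge\rho_0$, with $\rho_0$ large, put
\[
Z_\rho=\{z\ |\ \re z\in\rho x+[0,1]^n,\ \ |\im z_i|\le\rho\text{ for all }i\},
\qquad M_\rho=\max_{Z_\rho}|F|>0 .
\]
Translate a point of $Z_\rho$ by $-x$ repeatedly until its real part lies in
$\rho_0x+[0,1]^n$. By \eqref{eq:norm} and (A1), $M_\rho$ is bounded by a power
of $\rho$. Therefore $M_{2\rho}/M_\rho$ is bounded along some sequence
$\rho\to\infty$. From now on $\rho$ belongs to this sequence.

Inside the domain where all $|\im y_i|<2$, consider the convex sets
\[
U=\{\re y_1<\dots<\re y_n\},\qquad U'=\{\im y_1<\dots<\im y_n\},
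\]
and put $Y=U\cup\bigcup_{\sigma\in S_n}\sigma U'$. For $y\in Y$, the segment
from $y$ to $2x+\sqrt{-1}\im y$ does not meet the diagonals. So $\rho y$ is
joined to a point of $Z_{2\rho}$ by $O(\rho)$ steps $\pm\eps_i$, along which
\eqref{eq:norm} holds with $g$ proportional to $\rho$. This is uniform on
compact subsets of $Y$. On each such subset the functions $F(\rho y)/M_\rho$
are thus holomorphic and uniformly bounded for large $\rho$.

By Montel's theorem a subsequence converges locally uniformly to a holomorphic
function $\psi$ on $Y$. The sets $Z_\rho/\rho$ lie in a fixed compact subset of
$U$, so $\psi\not\equiv0$ on $U$. In the limit, the $q$KZ equations become
\eqref{eq:KZ}, and Theorem \ref{thm:flat} gives $\psi(y)\in CB^0(y)$.

Fix $y\in U\cap U'$, so that $\psi(y)\ne0$. Let $P_\sigma$ be the permutation
$\sigma$ of the tensor factors. By \eqref{eq:X},
\begin{equation}\label{eq:limit}
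\Psi^{\sigma\beta^*}_\la(\rho y)/M_\rho\ \longrightarrow\
\sgn(\sigma)\,P_\sigma\psi(\sigma^{-1}y),\qquad\sigma\in S_n .
\end{equation}
Join $y$ to $\sigma^{-1}y$ by two segments. First change the imaginary parts,
staying in $U$. Then change the real parts, staying in $\sigma^{-1}U'$. The
vector $P_\sigma\psi(\sigma^{-1}y)$ is the image of $\psi(y)$ under the
monodromy of the resulting braid. In the projection to the real axis two
strands cross at most once, and the one that ends on the right has the larger
imaginary part. So all crossings have the same sign, and we obtain the $n!$
lifts to the braid group of reduced words of permutations. These span any
quotient of the group algebra in which the generators satisfy a quadratic
equation.

By the irreducibility in Theorem \ref{thm:classical}, the limits
\eqref{eq:limit} span $CB^0(y)$. Hence $r_{\la,\ell}$ of the $\Psi^\beta_\la$
are independent at some point $\rho y$, and so at a generic point.
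\end{proof}

\begin{lem}\label{lem:upper}
If $z$ contains no wheel, then $\dim CB^\ell_\la(z)\le r_{\la,\ell}$.
\end{lem}

\begin{proof}
Extend $z$ to a sequence indexed by $\Z$ by the rule $z_{i+n}=z_i+1$. By
Lemma \ref{lem:E}, the dimension is preserved by two kinds of moves. We may
shift all indices by $1$. We may also exchange $z_{i+sn}$ and $z_{i+1+sn}$ for
all $s\in\Z$, provided $z_{i+1}-z_i\ne\pm h$, since then $h-\zeta P^{(i,i+1)}$
is invertible.

Define a directed graph on $\Z/n\Z$ by drawing an arrow from the class of $i$
to the class of $k$ whenever $i<k$ are integers with $z_k-z_i=\pm h$. We claim
that it has no directed cycle.

A cycle would lift to an increasing sequence of integers, infinite in both
directions, along which the values of $z$ change by steps $\pm h$ and run from
$-\infty$ to $+\infty$ in a coset $z_{i_0}+h\Z$. Let $S$ be the union of the
translates of this sequence by multiples of $n$. For $s\in\Z$, let $\iota(s)$
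be the least $i\in S$ with $z_i=z_{i_0}+sh$. The set of such $i$ is finite and
nonempty. The translate passing through $\iota(s)$ takes the value
$z_{i_0}+(s-1)h$ earlier, so $\iota(s-1)<\iota(s)$. Also
$\iota(s+N+\ell)=\iota(s)+n$. Therefore $N+\ell$ consecutive values of $\iota$
lie in $\{1,\dots,n\}$, and they form a wheel. This proves the claim.

So we can choose distinct integers $x_i$, $i\in\Z/n\Z$, increasing along the
arrows. For a positive integer $\rho$, the affine permutation
$i\mapsto i+n\rho x_i$ preserves the order of every pair $i,k$ with
$z_k-z_i=\pm h$. A reduced decomposition of an affine permutation exchanges
only pairs whose order it reverses. Hence it consists of allowed moves, and
\[
\dim CB^\ell_\la(z)=\dim CB^\ell_\la(z-\rho x).
\]
As $\rho\to\infty$, the operator $\rho^{-1}E(z-\rho x)$ tends to
$-\sum_ix_ie^{(i)}_{1,N}$. So for large $\rho$ the right side is at most
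$\dim CB^0(x)=r_{\la,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Theorem \ref{thm:flat} and Lemma \ref{lem:lower}, the dimension is at least
$r_{\la,\ell}$ for generic $z$. Since $E(z)$ is polynomial in $z$, this
inequality holds for all $z$. Now Lemma \ref{lem:upper} gives (i), and (ii)
follows from (i) and Lemma \ref{lem:lower}.
\end{proof}

In particular, there are $r_{\la,\ell}$ integrals $\Psi^\beta_\la$ such that
every meromorphic flat section of the bundle of $q$-conformal blocks is a
unique linear combination of them with $\Z^n$-periodic meromorphic
coefficients.

\begin{example}
The dimension can jump at a wheel. Let $N=2$, $\ell=1$, $\la=(2,1)$, so that
$r_{\la,\ell}=1$. The operator $E(z)$ sends $v_{211}$, $v_{121}$, $v_{112}$ to
$v_{111}$ times $z_1+2h$, $z_2+h$, $z_3$. At $z=(0,h,2h)$ it kills the whole
two-dimensional space $\Sing V[\la]$.
\end{example}

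\section{A $q$-Selberg type integral for $\gln$}\label{sec:selberg}

Let $d(\la)\le1$ and $h=1/(N+1)$. We use the following facts from
\cite[Section 3, Theorem 5.4 and Lemma 5.5]{RTVZ}. There is a unique
$V[\la]$-valued polynomial $I_\la(z)$ of degree $k(\la)=\sum_a\binom{\la_a}2$
such that
\begin{itemize}
\item $I_\la(s_iz)=-P^{(i,i+1)}R^{(i,i+1)}(z_i-z_{i+1})I_\la(z)$ for
$i=1,\dots,n-1$;
\item for the weakly increasing multi-index $L$, its coefficient is
$\prod_{i<k,\ l_i=l_k}(z_i-z_k+h)$.
\end{itemize}
This polynomial satisfies the $q$KZ equations at level $1$.

\begin{thm}\label{thm:selberg}
Let $N\ge2$, $\la_1-\la_N\le1$ and $h=1/(N+1)$. For every $\beta\in\B_\la$ we
have $\Psi^\beta_\la(z)=c_\la I_\la(z)$, where
\[
c_\la=(-1)^{(N+1)k(\la)}\,\prod_{a=2}^N
\left(\frac{\Gamma\bigl(\frac N{N+1}\bigr)\,
\Gamma\bigl(-\frac1{N+1}\bigr)^{a-1}}
{\Gamma\bigl(\frac{N+1-a}{N+1}\bigr)}\right)^{\la_a}.
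\]
\end{thm}

\begin{proof}
Set $F^\beta=I_\la$ for all $\beta$. The first property of $I_\la$ is
\eqref{eq:X}. It implies $K_1(z)I_\la(z)=(-1)^{n-1}TI_\la(\tau z)$, so the
first $q$KZ equation is \eqref{eq:C}. Thus $(F^\beta)$ is a nonzero flat
family. By Corollary \ref{cor:unique}(ii), $\Psi^\beta_\la=c_\la I_\la$ with a
constant $c_\la$ independent of $\beta$.

By the two properties of $I_\la$, the part of degree $k(\la)$ of its $L$-th
coefficient is
\[
(-1)^{\operatorname{inv}L}\prod_{i<k,\ l_i=l_k}(z_i-z_k),\qquad
\operatorname{inv}L=\#\{i<k\ |\ l_i>l_k\}.
\]
Since $d(\la)\le1$, every column except possibly the last has length $N$. So
\[
\operatorname{inv}L^*=\sum_{b<c}\bigl(Nn_c-n_c(n_c+1)/2\bigr),
\]
and therefore
\[
I_{\la,L^*}(\rho\beta^*+u)\ \sim\
\prod_{b<c}(-1)^{(N+1)n_c+n_c(n_c+1)/2}\bigl((c-b)\rho\bigr)^{n_c}.
\]
Compare this with \eqref{eq:asym}, where now $h(n_b+1)=1$ for $b<c$. Since
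$\sum_{b<c}n_c=k(\la)$, we get
$c_\la=(-1)^{(N+1)k(\la)}\prod_a\omega_a^{\la_a}$.
\end{proof}

By \cite[Proposition 4.1 and Theorem 4.4]{RTVZ}, the coordinates of $I_\la$ in
a suitable basis of $\Sing V[\la]$ are the extended Joseph polynomials of the
components of the variety of strictly upper triangular $n\times n$ matrices $x$
with $x^N=0$. Theorem \ref{thm:selberg} represents these polynomials by
$q$-hypergeometric integrals for all $n$ and $N$.

\begin{example}
Let $N=2$, $\la=(2,1)$ and $\beta=(1,1,2)$. Then
\[
\Psi^\beta_{\la,(2,1,1)}(z)=-D^\beta(z)\int
\frac{\Gamma(t-z_1)\,\Gamma(t-z_2+1)\prod_{i=1}^3\Gamma(z_i-t-h)}
{\Gamma(z_3-t)}\,\frac{dt}{2\pi\sqrt{-1}}\,.
\]
The balancing condition of Barnes's second lemma for this integral is $3h=1$.
The lemma gives $-\omega_2(z_2-z_3+h)$, as the theorem predicts.
\end{example}

\begin{rem}
For $N=2$ and $\ell=1$, the sum over $\gamma$ in \eqref{eq:Psi} is the
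symmetrization in the weight function of \cite[Section 6.2]{RTVZ}. After the
variables are rescaled by $3$, the two integrands agree up to a constant
factor, and $2\pi\sqrt{-1}\,\omega_2$ is the constant $c_2$ of that paper.
\end{rem}

\end{document}
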